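\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}

\title{Quasi-polylogarithmically many exceptional columns\\
in Erd\H{o}s Problems 684 and 1095 via sumset growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write \(u(n,k)\) for the largest divisor of \(\binom nk\) that has no prime
factor above \(k\), and let
\[
 g(k)=\min\{n>k+1:u(n,k)=1\}
\]
be the Erd\H{o}s--Selfridge function.  Konyagin's 1999 bound
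\(g(k)\geq\exp(c(\log k)^2)\) shows that at most \(\exp(O(\sqrt{\log x}))\)
integers \(k\) satisfy \(g(k)\leq x\).  We prove
\[
 \#\{k:g(k)\leq x\}\leq\exp\bigl(O((\log\log x)^5)\bigr),
\]
and we show that \(g(k)>\exp\exp(c_\varepsilon(\log k)^{1/4})\) for all but
\(O_\varepsilon(K^\varepsilon)\) integers \(k\leq K\).  The method also gives a
uniform result in Erd\H{o}s Problem~684: outside a single set of
\(\exp(O((\log\log x)^5))\) values of \(k\), the inequality \(u(n,k)>n^2\)
holds for every \(n\) with \(2k\leq n\leq x\).

The proof compares exceptional entries from different columns of Pascal's
triangle.  Entries from nearby columns have upper indices with small residues
modulo a common set of primes.  A triangular system of congruences and a
covering argument show that the sumset of these upper indices expands when many
clusters of columns are merged.  Repeated merging produces more distinct sums
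than their range can hold.
\end{abstract}

\section{Introduction and statement of the results}

For integers \(1\leq k\leq n\), put
\begin{equation}\label{eq:def-u}
 u(n,k):=\prod_{p\leq k}p^{\nu_p\binom nk},
\end{equation}
where \(p\) runs over primes and \(\nu_p\) is the \(p\)-adic valuation.  Two
problems of Erd\H{o}s concern the entries of Pascal's triangle at which this
factor is small.  One fixes the row \(n\), the other fixes the column \(k\), and
they ask for the size of
\begin{equation}\label{eq:def-fg}
 f(n):=\min\{k:u(n,k)>n^2\},
 \qquad
 g(k):=\min\{n>k+1:u(n,k)=1\}.
\end{equation}
The first function comes from \cite{Erdos1979}.  The second, now called the
Erd\H{o}s--Selfridge function, comes from Ecklund, Erd\H{o}s, and Selfridge
\cite{EES}.  They are Problems~684 and~1095 in \cite{Bloom}.

For the rows, Alexeev, Putterman, Sawhney, Sellke, and Valiant \cite{APSSV}
obtained \(f(n)\ll(\log n)^2\), and Li \cite{Li} showed that \(f(n)\) is
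asymptotic to a constant multiple of \(\log n\) on a set of density one.  Bae
\cite{Bae}, whose paper is our starting point, found infinitely many \(n\) with
\begin{equation}\label{eq:bae}
 f(n)\geq\left(\frac12-o(1)\right)\log n\,\frac{\log\log n}{\log\log\log n}.
\end{equation}
Thus the first passage above \(n^2\) in a row is known to occur at a
polylogarithmic position.

Much less is known for the columns.  The paper \cite{EES} gives
\(k^{1+c}<g(k)<\exp((1+o(1))k)\).  The lower bound was raised to
\(ck^2/\log k\) by Erd\H{o}s, Lacampagne, and Selfridge \cite{ELS}, to
\(\exp(c(\log k)^{3/2}(\log\log k)^{-1/2})\) by Granville and Ramar\'e
\cite{GR}, and to
\begin{equation}\label{eq:konyagin}
 g(k)\geq\exp\bigl(c(\log k)^2\bigr)
\end{equation}
by Konyagin \cite{Konyagin}.  This is still the record (see \cite{vDT}), and we
know of no larger lower bound even along a subsequence.  The expected order of
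\(\log g(k)\) is \(k/\log k\); Sorenson, Sorenson, and Webster \cite{SSW} proved
the corresponding asymptotic formula for the density of the integers \(n\) with
\(u(n,k)=1\).  The number of \(k\) with \(g(k)\leq x\) should therefore have
order \(\log x\log\log x\), while \eqref{eq:konyagin} bounds it only by
\(\exp(O(\sqrt{\log x}))\).

Our first theorem gives a bound that is quasi-polynomial in the expected count.

\begin{theorem}[The Erd\H{o}s--Selfridge function]\label{thm:main}
There is an absolute constant \(C\) such that, for all large \(x\),
\begin{equation}\label{eq:main}
 \boxed{\#\{k:g(k)\leq x\}\leq\exp\bigl(C(\log\log x)^5\bigr).}
\end{equation}
Moreover, for every \(\varepsilon>0\) there is \(c_\varepsilon>0\) such that
\begin{equation}\label{eq:typical}
 g(k)>\exp\exp\bigl(c_\varepsilon(\log k)^{1/4}\bigr)
\end{equation}
for all but \(O_\varepsilon(K^\varepsilon)\) integers \(k\leq K\).
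\end{theorem}

In particular, for almost all \(k\) the lower bound \(c(\log k)^2\) for
\(\log g(k)\) can be replaced by a function that grows faster than every power
of \(\log k\).

The proof tolerates many small prime factors.  For \(D\geq1\), let
\(\E(x,D)\) be the set of positive integers \(k\) for which there is an \(n\)
with \(2k\leq n\leq x\) such that at most \(D\) distinct primes \(p\leq k\)
divide \(\binom nk\).

\begin{theorem}[Exceptional columns]\label{thm:columns}
For all large \(x\), all \(D,K\geq1\), and all \(0<\varepsilon<1\),
\begin{align}
 |\E(x,D)|&\leq D\exp\bigl(C(\log\log x)^5\bigr),\label{eq:columns}\\
 |\E(x,D)\cap[1,K]|&\leq(D+K^\varepsilon)
   \exp\bigl(C_\varepsilon(\log\log x)^4\bigr),\label{eq:columns-K}
\end{align}
where \(C\) is absolute and \(C_\varepsilon\) depends only on \(\varepsilon\).
Consequently, with another absolute constant \(C\),
\begin{equation}\label{eq:684}
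 \#\{k:u(n,k)\leq n^2\text{ for some }n\in[2k,x]\}
 \leq\exp\bigl(C(\log\log x)^5\bigr).
\end{equation}
\end{theorem}

The factor \(D\) is necessary, since \(\E(x,D)\) contains every
\(k\leq\min(D,x/2)\).

\begin{remark}[Scope]\label{rem:scope}
These theorems bound the number of exceptional columns and not their position.
They do not improve \eqref{eq:konyagin} for a prescribed \(k\), and they do not
improve the upper bound for \(f(n)\).
\end{remark}

The lower bounds in \cite{GR,Konyagin} study the fractional parts of \(n/p\)
for one \(n\) at a time.  We choose an exceptional entry \(\binom{n_k}k\) in
each of many columns and study the sums of the integers \(n_k\).  The
arithmetic part of the proof attaches to each column a set of primes, its
\emph{carry set}, modulo which \(n_k\) has small residues.  It shows that no
integer of moderate size has small residues on about \(\log\log x\) suitably
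chosen carry sets at once.  The combinatorial part turns this into growth of
sumsets, and iterates the growth over nested clusters of columns.

Several ingredients are borrowed.  The divisor count in
Lemma~\ref{lem:divisor} is the main observation of \cite[Section~2]{APSSV}.
Lemma~\ref{lem:sieve} is a large sieve inequality, proved by Gallagher's method
\cite{Gallagher}.  The last step of Proposition~\ref{prop:triangular} is an
approximate form of the triangular criterion for linear independence \cite{BF}.
Proposition~\ref{prop:growth} uses Ruzsa's covering argument \cite{Ruzsa}, and
then subtracts two integers with the same codeword, as in \cite{Bae}.

Section~\ref{sec:prelim} collects the facts that we quote.
Section~\ref{sec:scales} fixes the scales and introduces the carry sets.
Sections~\ref{sec:triangular} and~\ref{sec:growth} contain the arithmetic
obstruction and the growth estimate.  Section~\ref{sec:clusters} carries out the
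induction, and Section~\ref{sec:completion} deduces the theorems.  The last two
sections comment on the method and on the original questions.

Logarithms are natural unless a base is shown, and implied constants are
absolute unless a dependence is shown.  From now on \(x\) exceeds a sufficiently
large absolute constant.

\section{Carries and standard estimates}\label{sec:prelim}

For an integer \(v\), let \([v]_p\in[0,p)\) be its residue modulo \(p\), so that
the fractional part of \(v/p\) is \(\{v/p\}=[v]_p/p\).  Let \(\|v\|_p\) be the
distance from \(v\) to the nearest multiple of \(p\).  This distance satisfies
the triangle inequality, and \(\|v\|_p\leq|v|\).

We need only the units digit in Kummer's carry rule.

\begin{lemma}[No carry]\label{lem:carry}
If \(p\nmid\binom nk\), then
\begin{equation}\label{eq:no-carry}
 [k]_p+[n-k]_p=[n]_p.
\end{equation}
If in addition \([k]_p\geq p-b\), then \(\|n\|_p\leq b\) and
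\(\|n-k\|_p\leq b\).
\end{lemma}

\begin{proof}
All the terms
\(\lfloor n/p^a\rfloor-\lfloor k/p^a\rfloor-\lfloor(n-k)/p^a\rfloor\) in
Legendre's formula for \(\nu_p\binom nk\) are nonnegative.  Hence the term with
\(a=1\) is zero, which is \eqref{eq:no-carry}.  The additional hypothesis then
gives \(p-b\leq[n]_p<p\) and \([n-k]_p<b\).
\end{proof}

For a nonempty finite set \(S\) of primes and an integer \(t\), define the
discrepancy
\[
 \Delta_S(t)=\sup_I
 \left|\frac{\#\{p\in S:\{t/p\}\in I\}}{|S|}-|I|\right|,
\]
where \(I\) runs over the subintervals of \([0,1)\).  Taking \(I=(\alpha,1)\)
and integrating over \(\alpha\) gives
\begin{equation}\label{eq:mean}
 \biggl|\frac1{|S|}\sum_{p\in S}\{t/p\}-\frac12\biggr|\leq\Delta_S(t).
\end{equation}

We quote three classical results.  Chebyshev's estimate gives
\begin{equation}\label{eq:chebyshev}
 \pi(2y)-\pi(y)\gg y/\log y\qquad(y\geq2).
\end{equation}
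The Erd\H{o}s--Tur\'an inequality \cite[Chapter~1]{Montgomery} gives, for every
integer \(H\geq1\),
\begin{equation}\label{eq:ET}
 \Delta_S(t)\ll\frac1H+\frac1{|S|}\sum_{a=1}^H\frac1a
 \biggl|\sum_{p\in S}\e^{2\pi iat/p}\biggr|.
\end{equation}
Finally, if the real numbers \(\lambda_j\) differ pairwise by at least
\(\kappa>0\), then for all complex \(c_j\) and every interval \(I\) one has
\cite{MV}
\begin{equation}\label{eq:MV}
 \int_I\Bigl|\sum_jc_j\e^{2\pi i\lambda_j\xi}\Bigr|^2\,d\xi
 \ll(|I|+\kappa^{-1})\sum_j|c_j|^2.
\end{equation}

A set of real numbers is \emph{\(\rho\)-separated} if its elements differ
pairwise by at least \(\rho\).  For a finite set \(A\), let \(\N_\rho(A)\) be
the least number of intervals \([\alpha,\alpha+\rho)\) that cover \(A\).
Covering greedily from the left shows that \(\N_\rho(A)\) is also the largest
size of a \(\rho\)-separated subset of \(A\).  The definition gives, for
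\(\rho,\rho',q>0\),
\begin{equation}\label{eq:covering}
 \N_\rho(A)\leq\lceil\rho'/\rho\rceil\N_{\rho'}(A),\qquad
 \N_{\rho+\rho'}(A+A')\leq\N_\rho(A)\N_{\rho'}(A'),\qquad
 \N_{q\rho}(qA)=\N_\rho(A),
\end{equation}
where \(qA=\{qa:a\in A\}\).

\section{Scales and the carry sets}\label{sec:scales}

Put
\begin{equation}\label{eq:scales}
 L=\log x,\qquad \ell=\log\log x,\qquad \delta=L^{-10},
\end{equation}
and let \(J\) be the least integer with \(2^J\geq4L\).  Then
\begin{equation}\label{eq:J}
 4L\leq2^J\leq8L,\qquad J\leq2\ell.
\end{equation}

Call a pair \((y,\PP)\) \emph{admissible} if \(L^2\leq y\leq x\) and \(\PP\) is
a set consisting of at least half of the primes in \((y,2y]\).  By
\eqref{eq:chebyshev},
\begin{equation}\label{eq:P-size}
 |\PP|\gg y/\log y,\qquad\text{and so}\qquad|\PP|\geq2y/L^2.
\end{equation}
Given such a pair, the \emph{carry set} of an integer \(t\) is
\begin{equation}\label{eq:carry-set}
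 S(t)=\bigl\{p\in\PP:\{t/p\}\geq1-\delta\bigr\}.
\end{equation}
For every nonempty \(S\subseteq\PP\), the definition of discrepancy gives
\begin{equation}\label{eq:cut}
 \Delta_S(t)\leq\delta/2
 \quad\Longrightarrow\quad
 |S\cap S(t)|\geq(\delta/2)|S|.
\end{equation}

The next lemma shows that integers of large discrepancy are rare in any interval
of length \(2y^2\), wherever that interval lies.

\begin{lemma}[Few large discrepancies]\label{lem:sieve}
Let \(y\geq2\) and \(0<\eta\leq1/L\), and let \(S\) be a set of at least
\(\eta y\) primes in \((y,2y]\).  If \(V\) is a set of integers of diameter at
most \(2y^2\), then
\[
 \N_y\bigl(\{v\in V:\Delta_S(v)>\eta\}\bigr)\leq\eta^{-6}.
\]
\end{lemma}

\begin{proof}
Let \(V'\subseteq V\) be \(y\)-separated, with \(\Delta_S(v)>\eta\) for all
\(v\in V'\).  Put \(F(\xi)=\sum_{p\in S}\e^{2\pi i\xi/p}\).  Apply \eqref{eq:ET}
with \(H=\lceil C_1/\eta\rceil\), where \(C_1\) is a large absolute constant,
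and then apply the Cauchy--Schwarz inequality.  This gives
\begin{equation}\label{eq:large-F}
 \sum_{a=1}^H|F(av)|^2\gg\eta^2|S|^2\qquad(v\in V').
\end{equation}

For every real \(\xi_0\),
\[
 |F(\xi_0)|^2
 \leq\int_{\xi_0}^{\xi_0+y}\left(\frac{|F|^2}y+2|FF'|\right)
 \leq\int_{\xi_0}^{\xi_0+y}\left(\frac{2|F|^2}y+y|F'|^2\right).
\]
Fix \(a\).  The intervals \([av,av+y)\) with \(v\in V'\) are disjoint and lie in
an interval of length \(3ay^2\).  The frequencies \(1/p\) are at most \(1/y\)
and differ pairwise by at least \(1/(4y^2)\).  Applying \eqref{eq:MV} to \(F\)
and to \(F'\), we obtain
\[
 \sum_{v\in V'}|F(av)|^2\ll ay|S|.
\]
Sum over \(a\leq H\) and compare with \eqref{eq:large-F}.  The result is
\(|V'|\ll H^2y/(\eta^2|S|)\ll\eta^{-5}\).  As \(\eta\leq1/L\) and \(x\) is
large, \(|V'|\leq\eta^{-6}\).
\end{proof}

For an individual integer we have only the following weaker statement.

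\begin{lemma}[Divisor count]\label{lem:divisor}
Let \((y,\PP)\) be admissible, and let \(v\) be an integer with
\(y\leq|v|\leq x^2\).  Then at least \(y/L^2\) primes \(p\in\PP\) satisfy
\(\|v\|_p>y/L^2\).
\end{lemma}

\begin{proof}
A prime with \(\|v\|_p\leq y/L^2\) divides \(v+j\) for some integer \(j\) with
\(|j|\leq y/L^2\).  There are at most \(3y/L^2\) such \(j\).  Each \(v+j\) is
nonzero and has at most \(3L/\log y\) prime factors above \(y\).  So at most
\(9y/(L\log y)\) primes of \(\PP\) are excluded.  By \eqref{eq:P-size}, this is
at most \(|\PP|/2\), and at least \(y/L^2\) primes remain.
\end{proof}

\section{A triangular obstruction to common small residues}\label{sec:triangular}

The union of \(J\) carry sets typically contains only a proportion about
\(J\delta\) of \(\PP\), so Lemma~\ref{lem:divisor} does not prevent an integer
from having small residues on all of it.  We show that this nevertheless fails
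for some choice of the \(J\) sets.

\begin{proposition}[No common small integer]\label{prop:triangular}
Let \((y,\PP)\) be admissible.  Let \(T\) be a \(y\)-separated set of integers
of diameter at most \(y^2\), with
\begin{equation}\label{eq:T-size}
 |T|\geq\exp(150\ell^2).
\end{equation}
Then there is a set \(U\subseteq T\) with \(1\leq|U|\leq J\) such that no
integer \(v\) satisfies
\begin{equation}\label{eq:common}
 y\leq|v|\leq x^2,
 \qquad
 \|v\|_p\leq y/L^4\quad\text{for all }p\in\bigcup_{t\in U}S(t).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that no such set exists.  We reach a contradiction in three steps.

\medskip
\noindent\emph{Step 1: an integer for each small subset.}
For every \(U\subseteq T\) with \(|U|\leq J\), fix an integer \(v(U)\)
satisfying \eqref{eq:common}.  For the empty set, take \(v(\emptyset)=\lceil
y\rceil\).  Put
\[
 G(U)=\{p\in\PP:\|v(U)\|_p>y/L^2\}.
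\]
Lemma~\ref{lem:divisor} gives \(|G(U)|\geq y/L^2\).

\medskip
\noindent\emph{Step 2: a prime for each vertex of a cube.}
Choose \(t_1,\ldots,t_J\) independently and uniformly from \(T\).  For
\(I\subseteq\{1,\ldots,J\}\), write \(U_I=\{t_i:i\in I\}\).  We claim that, with
positive probability,
\begin{equation}\label{eq:nonempty}
 G(U_I)\cap\bigcap_{i\notin I}S(t_i)\neq\emptyset
 \qquad\text{for every }I.
\end{equation}

Put \(\eta=(\delta/2)^JL^{-2}\).  Then \(\eta\leq\delta/2\), and
\(\eta\geq\exp(-21\ell^2)\) by \eqref{eq:J}.  Fix \(I\) and condition on the
\(t_i\) with \(i\in I\); this determines \(G(U_I)\).  Starting from
\(S=G(U_I)\), reveal the remaining \(t_i\) one at a time, and replace \(S\) by
\(S\cap S(t_i)\) each time.  Call a step successful if it retains at least a
proportion \(\delta/2\) of \(S\).  If all earlier steps were successful, then
\(|S|\geq\eta y\), and \(S\) is independent of the next \(t_i\).  By
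Lemma~\ref{lem:sieve} and \eqref{eq:cut}, the next step then fails with
probability at most \(\eta^{-6}/|T|\).

Summing over the steps and over \(I\), the probability that
\eqref{eq:nonempty} fails is at most
\[
 2^JJ\eta^{-6}/|T|\leq16L\ell\exp(-24\ell^2)<1.
\]
Fix an outcome satisfying \eqref{eq:nonempty}.  For each \(I\), choose a prime
\(p_I\) in the intersection there, and write \(v_I=v(U_I)\).  If
\(I'\not\subseteq I\), choose \(i\in I'\setminus I\).  Then \(p_I\in S(t_i)\)
and \(t_i\in U_{I'}\).  We conclude that
\begin{equation}\label{eq:triangle}
 \|v_I\|_{p_I}>y/L^2,
 \qquad
 \|v_{I'}\|_{p_I}\leq y/L^4\quad\text{whenever }I'\not\subseteq I.
\end{equation}

\medskip
\noindent\emph{Step 3: a forbidden linear relation.}
The family \((v_I)\) has \(2^{2^J}\geq2^{4L}>x^{5/2}\) subfamilies, and their
sums are integers in \([-8Lx^2,8Lx^2]\).  Two of these sums coincide.  Hence
\[
 \sum_I\epsilon_Iv_I=0
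\]
with coefficients \(\epsilon_I\in\{0,\pm1\}\) that are not all zero.  Choose
\(I\) minimal under inclusion subject to \(\epsilon_I\neq0\).  Every other
\(I'\) with \(\epsilon_{I'}\neq0\) satisfies \(I'\not\subseteq I\).  Reducing the
relation modulo \(p_I\) and using \eqref{eq:triangle}, we find
\[
 \frac y{L^2}<\|v_I\|_{p_I}\leq2^J\frac y{L^4}\leq\frac{8y}{L^3},
\]
which is false for large \(x\).
\end{proof}

\section{Covering codes and sumset growth}\label{sec:growth}

Suppose that each carry set comes with a set of integers having small residues
on it.  The obstruction just proved implies that one of these sets expands when
a given set \(B\) is added to it.

\begin{proposition}[Sumset growth]\label{prop:growth}
Let \(y,\PP,T\) be as in Proposition~\ref{prop:triangular}, and put
\(h=y/L^5\).  Let \(B\) be a nonempty \(y\)-separated set of integers in
\([-x^2/2,x^2/2]\).  For each \(t\in T\), let \(A_t\) be a nonempty finite
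\(h\)-separated set of integers such that
\[
 \|a\|_p\leq h\qquad(a\in A_t,\ p\in S(t)).
\]
Then some \(t\in T\) satisfies
\begin{equation}\label{eq:growth}
 \N_h(B+A_t)\geq|B|^{1/J}|A_t|.
\end{equation}
\end{proposition}

\begin{proof}
For each \(t\), choose a maximal set \(X_t\subseteq B\) such that the translates
\(z+A_t\), \(z\in X_t\), are pairwise at distance at least \(h\).  Their union is
an \(h\)-separated subset of \(B+A_t\), so
\begin{equation}\label{eq:packing}
 |X_t|\,|A_t|\leq\N_h(B+A_t).
\end{equation}
By maximality, for every \(b\in B\) there are \(z_t(b)\in X_t\) and
\(a,a'\in A_t\) with \(|b+a-z_t(b)-a'|<h\).  Therefore
\begin{equation}\label{eq:near-code}
 \|b-z_t(b)\|_p\leq3h\qquad(p\in S(t)).
\end{equation}

Assume that \eqref{eq:growth} fails for every \(t\).  Then \(|X_t|<|B|^{1/J}\)
by \eqref{eq:packing}.  Take \(U\) from Proposition~\ref{prop:triangular}, and
assign to \(b\in B\) the codeword \((z_t(b))_{t\in U}\).  There are fewer than
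\(|B|\) codewords, so distinct elements \(b,b'\in B\) receive the same one.
Their difference \(v=b-b'\) satisfies \(y\leq|v|\leq x^2\).  By
\eqref{eq:near-code}, it also satisfies \(\|v\|_p\leq6h\leq y/L^4\) for all
\(t\in U\) and \(p\in S(t)\).  This contradicts the choice of \(U\).
\end{proof}

\section{The induction over clusters}\label{sec:clusters}

Put
\begin{equation}\label{eq:M}
 M=\exp(2000\ell^4),
\end{equation}
and let \(D\geq1\) and \(w\geq DM^2\).  A \emph{\((D,w)\)-configuration} is a
\(w\)-separated set \(\K\) of positive integers of diameter at most \(w^2\),
together with integers \(n_k\in[2k,x]\) for \(k\in\K\), such that each
\(\binom{n_k}k\) has at most \(D\) distinct prime factors \(p\) with
\begin{equation}\label{eq:prime-range}
 w<p\leq\min(k,w^2).
\end{equation}
Throughout this section we fix such a configuration with \(2\leq|\K|\leq M\).
Note that this forces \(w\leq x\).

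Let \(\mathcal Q\) be the set of primes that divide \(\binom{n_k}k\) and satisfy
\eqref{eq:prime-range} for some \(k\in\K\).  Then
\(|\mathcal Q|\leq DM\leq w/M\).  For \(w\leq y\leq\min(x,w^2/2)\), let
\(\PP_y\) be the set of primes in \((y,2y]\) outside \(\mathcal Q\).  By
\eqref{eq:chebyshev}, the pair \((y,\PP_y)\) is admissible.  By construction,
\begin{equation}\label{eq:good-primes}
 p\nmid\binom{n_k}k
 \qquad(p\in\PP_y,\ k\in\K,\ k\geq2y).
\end{equation}

For \(\K'\subseteq\K\) and an integer \(m\geq1\), define
\begin{equation}\label{eq:entropy}
 \Sigma_m(\K')=\biggl\{\sum_{k\in\K'}c_kn_k:
   c_k\in\mathbb Z,\ \sum_{k\in\K'}|c_k|\leq m\biggr\},
 \qquad
 H_m(\K')=\log\N_{w^2}\bigl(\Sigma_m(\K')\bigr).
\end{equation}
The elements of \(\Sigma_m(\K')\) are integers in \([-mx,mx]\), so
\begin{equation}\label{eq:ceiling}
 H_m(\K')\leq2L\qquad(m<L^3).
\end{equation}
We shall show that \(H_m(\K')\) grows with \(|\K'|\) fast enough to violate this
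bound.

\subsection{The initial spread}

\begin{lemma}[Upper indices are spread out]\label{lem:spread}
An interval of length \(w^2\) contains \(n_k\) for at most \(\exp(151\ell^2)\)
values of \(k\in\K\).
\end{lemma}

\begin{proof}
Take \(y=w\), \(\PP=\PP_w\), and \(\eta=L^{-2}\).  Consider the \(k\) for which
\(n_k\) lies in the given interval.  Discard those with \(k<2y\), of which there
are at most two.  Also discard those with \(\Delta_\PP(k)>\eta\), of which there
are at most \(L^{12}\) by Lemma~\ref{lem:sieve}.

For each remaining \(k\), \eqref{eq:good-primes} and \eqref{eq:no-carry} give
\[
 \{k/p\}+\{(n_k-k)/p\}=\{n_k/p\}\qquad(p\in\PP).
\]
Average over \(p\).  The three averages cannot all be within \(\eta\) of
\(1/2\).  By \eqref{eq:mean}, we may therefore choose
\(v_k\in\{n_k,n_k-k\}\) with \(\Delta_\PP(v_k)>\eta\).  Since \(n_k\geq2k\), and
by Lemma~\ref{lem:carry},
\begin{equation}\label{eq:vk}
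 y\leq v_k\leq x,
 \qquad
 \|v_k\|_p\leq2\delta y\quad(p\in S(k)).
\end{equation}

The integers \(n_k\) under consideration form a set of diameter at most \(y^2\),
and the integers \(n_k-k\) form a set of diameter at most \(2y^2\).  By
Lemma~\ref{lem:sieve} and \eqref{eq:covering}, the \(v_k\) are covered by at
most \(2L^{12}\lceil L^{10}\rceil\) intervals of length \(\delta y\).  Let \(T\)
be the set of \(k\) for which \(v_k\) lies in one fixed interval of this
covering, and let \(v\) be one of these \(v_k\).  Then \eqref{eq:vk} gives
\[
 \|v\|_p\leq3\delta y\leq y/L^4\qquad(k\in T,\ p\in S(k)).
\]
So \(v\) satisfies \eqref{eq:common} for every \(U\subseteq T\), and
Proposition~\ref{prop:triangular} forces \(|T|<\exp(150\ell^2)\).  The total
number of \(k\) is thus at most
\[
 2+L^{12}+2L^{12}\lceil L^{10}\rceil\exp(150\ell^2)\leq\exp(151\ell^2).
 \qedhere
\]
\end{proof}

\subsection{Shortening the sums}

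The residues of a sum grow with the number of its terms, so the induction must
keep \(m\) below a fixed power of \(L\).  The next lemma makes this possible.
Put
\[
 q=\lceil L\rceil,\qquad m_0=2q^2.
\]

\begin{lemma}[Short sums suffice]\label{lem:shorten}
For \(\K'\subseteq\K\) and \(m<L^3\),
\[
 H_m(\K')\leq3H_{m_0}(\K')+3\ell.
\]
\end{lemma}

\begin{proof}
Choose a maximal subset \(\{k_1,\ldots,k_r\}\) of \(\K'\) for which the \(2^r\)
subset sums of \(n_{k_1},\ldots,n_{k_r}\) are distinct.  Then \(2^r\leq rx+1\),
so \(r\leq2L\).  By maximality, every \(n_k\) with \(k\in\K'\) is a combination
of the \(n_{k_i}\) with coefficients in \(\{0,\pm1\}\).  Every element of
\(\Sigma_m(\K')\) is therefore of the form \(\sum c_in_{k_i}\) with integers
\(|c_i|\leq m<q^3\).  Expanding each \(|c_i|\) in base \(q\) gives
\[
 \Sigma_m(\K')\subseteq Z+qZ+q^2Z,
 \qquad
 Z=\biggl\{\sum_{i=1}^rd_in_{k_i}:d_i\in\mathbb Z,\ |d_i|<q\biggr\}
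 \subseteq\Sigma_{m_0}(\K').
\]
By \eqref{eq:covering},
\(\N_{w^2}(Z+qZ+q^2Z)\leq(1+q+q^2)\N_{w^2}(Z)^3\).  Take logarithms.
\end{proof}

\subsection{Merging clusters}

Let \(i_*=\lceil11\ell^2\rceil\) and \(Q=\lceil\exp(160\ell^2)\rceil\).  For
\(0\leq i\leq i_*\), put
\begin{equation}\label{eq:levels}
 s_i=\lceil\exp(2\ell^3)\rceil Q^i,
 \qquad
 m_i=(i+1)m_0,
 \qquad
 a_i=\ell^3\left(1+\frac1{5J}\right)^i.
\end{equation}
For all these \(i\) we have \(s_i\leq M\) and \(m_i<L^3\).

\begin{lemma}[Growth at every level]\label{lem:induction}
If \(0\leq i\leq i_*\) and \(\K'\subseteq\K\) has \(s_i\) elements, then
\(H_{m_i}(\K')\geq a_i\).
\end{lemma}

\begin{proof}
The set \(\Sigma_{m_0}(\K')\) contains \(n_k\) for every \(k\in\K'\).  For
\(i=0\), Lemma~\ref{lem:spread} therefore gives
\(H_{m_0}(\K')\geq2\ell^3-151\ell^2\geq a_0\).  Assume the assertion for some
\(i<i_*\), and let \(|\K'|=s_{i+1}=Qs_i\).  The inductive step has four parts.

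\medskip
\noindent\emph{Step 1: separated clusters of a common length.}
List \(\K'\) in increasing order and cut it into \(Q\) consecutive clusters of
\(s_i\) elements.  Their diameters lie between \(w\) and \(x\).  Hence there is a
power of two \(d\geq w\) such that at least \(Q/(2L)\) clusters have diameter in
\((d/2,d]\).  The largest elements of these clusters are \(d/2\)-separated.
Put
\[
 y=d/\delta.
\]
Keep every \(\lceil2/\delta\rceil\)-th of these clusters, and then discard the
first three that were kept.  Let \(T'\) be the set of largest elements of the
surviving clusters, and let \(\K_t\) be the cluster with largest element \(t\).
The set \(T'\) is \(y\)-separated, and
\begin{equation}\label{eq:clusters}
 |T'|\geq\exp(155\ell^2),
 \qquad
 \K_t\subseteq[t-\delta y,t],
 \qquad
 t>3y\quad(t\in T').
\end{equation}
As \(T'\subseteq\K\) has at least three elements, \(w\leq y\leq\min(x,w^2/2)\).
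The diameter of \(T'\) is at most \(w^2\leq y^2\).  We work with the admissible
pair \((y,\PP_y)\), and put \(h=y/L^5\).

Let \(t\in T'\), \(k\in\K_t\), and \(p\in S(t)\).  Then
\([t]_p\geq p-2\delta y\) and \(0\leq t-k\leq\delta y\), so
\([k]_p\geq p-3\delta y\).  Also \(k>2y\).  By \eqref{eq:good-primes} and
Lemma~\ref{lem:carry}, \(\|n_k\|_p\leq3\delta y\).  Since \(3L^3\delta y\leq h\),
it follows that
\begin{equation}\label{eq:small-sums}
 \|v\|_p\leq h
 \qquad\bigl(v\in\Sigma_m(\K_t),\ m<L^3,\ p\in S(t)\bigr).
\end{equation}

\medskip
\noindent\emph{Step 2: carry sets with large overlap.}
Put \(\eta=L^{-23}\).  By Lemma~\ref{lem:sieve}, some \(t_0\in T'\) has
\(\Delta_{\PP_y}(t_0)\leq\eta\).  Then \(|S(t_0)|\geq y/L^{12}\) by
\eqref{eq:P-size} and \eqref{eq:cut}.  Let
\[
 T=\{t\in T':\Delta_{S(t_0)}(t)\leq\eta\}.
\]
Lemma~\ref{lem:sieve} gives \(|T|\geq|T'|-L^{138}\geq\exp(150\ell^2)\), and
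\eqref{eq:cut} gives
\begin{equation}\label{eq:overlap}
 |S(t_0)\cap S(t)|\geq\eta y\qquad(t\in T).
\end{equation}

\medskip
\noindent\emph{Step 3: growth at scale \(h\).}
Choose \(w^2\)-separated sets of largest possible size
\[
 B\subseteq\Sigma_{m_0}(\K_{t_0}),
 \qquad
 A_t\subseteq\Sigma_{m_i}(\K_t)\quad(t\in T).
\]
The induction hypothesis and Lemma~\ref{lem:shorten} give
\[
 \log|A_t|\geq a_i,
 \qquad
 \log|B|\geq\frac{a_i-3\ell}3\geq\frac{a_i}4.
\]
We have \(w^2\geq y\geq h\) and \(m_0x\leq x^2/2\).  Together with
\eqref{eq:small-sums}, this verifies the hypotheses of
Proposition~\ref{prop:growth}.  Hence there is \(t\in T\) such that
\(V=B+A_t\) satisfies
\begin{equation}\label{eq:fine-growth}
 \log\N_h(V)\geq a_i\left(1+\frac1{4J}\right).
\end{equation}
Moreover \(V\subseteq\Sigma_{m_{i+1}}(\K')\), because \(m_0+m_i=m_{i+1}\).

\medskip
\noindent\emph{Step 4: return to scale \(w^2\).}
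Let \(S=S(t_0)\cap S(t)\).  By \eqref{eq:small-sums}, \(\|v\|_p\leq2h\) for all
\(v\in V\) and \(p\in S\).  None of the fractional parts \(\{v/p\}\) then lies
in \([1/4,3/4]\), so \(\Delta_S(v)\geq1/2\) for every \(v\in V\).  By
\eqref{eq:overlap} and Lemma~\ref{lem:sieve}, the part of \(V\) in any interval
of length \(w^2\leq y^2\) is covered by at most \(\eta^{-6}=L^{138}\) intervals
of length \(y\).  Thus
\[
 \N_h(V)\leq\lceil L^5\rceil L^{138}\N_{w^2}(V)\leq L^{144}\N_{w^2}(V).
\]
Combining this with \eqref{eq:fine-growth}, we get
\[
 H_{m_{i+1}}(\K')
 \geq a_i\left(1+\frac1{4J}\right)-144\ell
 =a_{i+1}+\frac{a_i}{20J}-144\ell
 \geq a_{i+1},
\]
since \(a_i/(20J)\geq\ell^2/40\).
\end{proof}

\section{Completion and iteration over scales}\label{sec:completion}

The induction gives the following local statement, which implies both theorems.

\begin{proposition}[Local bound]\label{prop:local}
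Let \(D\geq1\) and \(w\geq DM^2\), with \(M=\exp(2000(\log\log x)^4)\).  Every
\((D,w)\)-configuration has at most \(M\) columns.
\end{proposition}

\begin{proof}
Otherwise, pass to a subconfiguration \(\K\) with exactly \(s_{i_*}\leq M\)
columns.  By \eqref{eq:J},
\[
 \log\left(1+\frac1{5J}\right)\geq\frac1{5J+1}\geq\frac1{11\ell}.
\]
Lemma~\ref{lem:induction} now gives
\(H_{m_{i_*}}(\K)\geq a_{i_*}\geq\ell^3\e^\ell>2L\), contrary to
\eqref{eq:ceiling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
Write \(\E=\E(x,D)\).  Let \(w_0\geq DM^2\), and put \(w_{j+1}=w_j^2\) for
\(j\geq0\).  All intervals in this proof are half-open.  A \(w_j\)-separated
subset of \(\E\) in an interval of length \(w_{j+1}\), with suitable choices of
\(n_k\), is a \((D,w_j)\)-configuration.  By Proposition~\ref{prop:local}, the
part of \(\E\) in such an interval is covered by at most \(M\) intervals of
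length \(w_j\).  An interval of length \(w_0\) contains at most \(2w_0\)
integers.  Induction on \(j\) gives
\begin{equation}\label{eq:iteration}
 |\E\cap[\alpha,\alpha+w_j)|\leq2w_0M^j
 \qquad(\alpha\in\mathbb R,\ j\geq0).
\end{equation}

First take \(w_0=DM^2\) and \(j=\lceil2\ell\rceil\).  Then
\(\log w_j\geq2^j>L\), so \(\E\subseteq[1,1+w_j)\).  Hence
\(|\E|\leq2DM^{2\ell+3}\), which proves \eqref{eq:columns}.

Next take \(w_0=(D+K^\varepsilon)M^2\) and
\(j=\lceil\log_2(1/\varepsilon)\rceil\).  Then \(w_j\geq K\), and
\eqref{eq:iteration} gives
\(|\E\cap[1,K]|\leq2(D+K^\varepsilon)M^{j+2}\).  This proves
\eqref{eq:columns-K}.

Finally, if \(u(n,k)\leq n^2\leq x^2\), then \(u(n,k)\) has at most
\(2L/\log2\leq3L\) distinct prime factors.  So \eqref{eq:684} follows from
\eqref{eq:columns} with \(D=3L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:konyagin}, or already by the lower bound in \cite{EES}, we have
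\(g(k)\geq2k\) for all large \(k\).  Apart from \(O(1)\) exceptions, every \(k\)
with \(g(k)\leq x\) therefore belongs to \(\E(x,1)\).  Thus \eqref{eq:main}
follows from \eqref{eq:columns}.

For the second assertion, we may assume that \(\varepsilon<1\).  Choose
\(c_\varepsilon>0\) with \(C_{\varepsilon/2}c_\varepsilon^4\leq\varepsilon/2\).
For large \(K\), put
\[
 x=\exp\exp\bigl(c_\varepsilon(\log K)^{1/4}\bigr).
\]
Every \(k\leq K\) violating \eqref{eq:typical} has \(g(k)\leq x\).  Applying
\eqref{eq:columns-K} with \(D=1\) and with \(\varepsilon/2\) in place of
\(\varepsilon\), we bound the number of such \(k\) by
\((1+K^{\varepsilon/2})K^{\varepsilon/2}+O(1)\ll K^\varepsilon\).
\end{proof}

\begin{remark}[The least prime factor in a typical column]
Proposition~\ref{prop:local} involves only primes up to \(w^2\).  Take \(D=1\)
and \(w=M^2\).  In every interval of length \(M^4\), all but at most \(2M^3\)
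positive integers \(k\) then have the following property: each \(\binom nk\)
with \(2k\leq n\leq x\) has a prime factor at most
\(M^4=\exp(8000(\log\log x)^4)\).
\end{remark}

\section{Structure of the argument}

The proof never asserts that \(n/p\) is equidistributed for a given large \(n\).
Lemma~\ref{lem:sieve} is applied only to sets of diameter at most \(2y^2\), and
its bound does not depend on their position.  The size of the upper indices
enters only through \(\log x\), in divisor counts and pigeonhole arguments.
This is why the primes can be as small as \(\exp(O((\log\log x)^4))\).

The choice \(n_k=k\) produces no carries at all, so the carry conditions alone
cannot give a contradiction.  The hypothesis \(n_k\geq2k\) removes this solution
in \eqref{eq:vk}.  That is its only use.  It provides the initial value of
\(H_m\), and the rest of the induction amplifies that value.

The exponent \(4\) arises as follows.  Intersecting \(J\asymp\ell\) carry sets
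of density \(L^{-10}\) requires \(\exp(O(\ell^2))\) clusters at each level.  One
level multiplies the lower bound for \(H_m\) by \(1+1/(5J)\), so \(O(\ell^2)\)
levels are needed to pass \(2L\).  The fifth power in \eqref{eq:main} comes from
the \(O(\ell)\) squarings of \(w\) needed to reach \(x\).  For
\eqref{eq:typical}, a bounded number of squarings is enough.

\section{Relation to Erd\H{o}s's original questions}

The threshold \(f(n)\) records the first column at which \(u(n,k)\) exceeds
\(n^2\).  Since \(u(n,k)\) is not monotone in \(k\), a bound for \(f(n)\) does
not show that the inequality persists, and the column that it provides depends
on \(n\).  Estimate \eqref{eq:684} controls the failures in all rows up to \(x\)
at once.  By \eqref{eq:bae}, its left side is at least
\((1/2-o(1))\log x\log\log x/\log\log\log x\) along an unbounded sequence of
\(x\).  The upper bound in \eqref{eq:684} is quasi-polynomial in this lower
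bound.

For the function of Ecklund, Erd\H{o}s, and Selfridge, the expected estimate is
\(\log\log g(k)\sim\log k\).  Konyagin's theorem gives
\(\log\log g(k)\geq2\log\log k-O(1)\).  Theorem~\ref{thm:main} and the upper
bound in \cite{EES} give
\[
 (\log k)^{1/4}\ll\log\log g(k)\leq\log k+o(1)
\]
for almost all \(k\).  It remains open whether the exceptional set can be
removed, and whether the exponent \(1/4\) can be raised to \(1\).

\begin{thebibliography}{99}

\bibitem{APSSV}
B.~Alexeev, M.~Putterman, M.~Sawhney, M.~Sellke, and G.~Valiant,
\emph{Short proofs in combinatorics and number theory}, arXiv:2603.29961, 2026.

\bibitem{BF}
L.~Babai and P.~Frankl, \emph{Linear Algebra Methods in Combinatorics},
lecture notes, University of Chicago, 1992.

\bibitem{Bae}
J.~H. Bae, \emph{Unbounded logarithmic limsup in Erd\H{o}s Problem 684 via
shifted carry scheduling}, arXiv:2604.23784, version of September 2026.

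\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problems}, Problems 684 and 1095,
\url{https://www.erdosproblems.com}.

\bibitem{vDT}
W.~van Doorn and Q.~Tang, \emph{Consecutive integers free of certain prime
factors}, arXiv:2606.19863, 2026.

\bibitem{EES}
E.~F. Ecklund, Jr., P.~Erd\H{o}s, and J.~L. Selfridge, \emph{A new function
associated with the prime factors of \(\binom nk\)}, Math. Comp. \textbf{28}
(1974), 647--649.

\bibitem{Erdos1979}
P.~Erd\H{o}s, \emph{Some unconventional problems in number theory}, Acta Math.
Acad. Sci. Hungar. \textbf{33} (1979), 71--80.

\bibitem{ELS}
P.~Erd\H{o}s, C.~B. Lacampagne, and J.~L. Selfridge, \emph{Estimates of the
least prime factor of a binomial coefficient}, Math. Comp. \textbf{61} (1993),
215--224.

\bibitem{Gallagher}
P.~X. Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.

\bibitem{GR}
A.~Granville and O.~Ramar\'e, \emph{Explicit bounds on exponential sums and the
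scarcity of squarefree binomial coefficients}, Mathematika \textbf{43} (1996),
73--107.

\bibitem{Konyagin}
S.~V. Konyagin, \emph{Estimates of the least prime factor of a binomial
coefficient}, Mathematika \textbf{46} (1999), 41--55.

\bibitem{Li}
E.~Li, \emph{Erd\H{o}s Problem 684 at density one: small-prime parts of binomial
coefficients and Gaussian fluctuations}, arXiv:2606.08216, 2026.

\bibitem{Montgomery}
H.~L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number
Theory and Harmonic Analysis}, CBMS Regional Conference Series in Mathematics
84, American Mathematical Society, 1994.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math.
Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Ruzsa}
I.~Z. Ruzsa, \emph{An analog of Freiman's theorem in groups}, Ast\'erisque
\textbf{258} (1999), 323--326.

\bibitem{SSW}
B.~Sorenson, J.~P. Sorenson, and J.~Webster, \emph{An algorithm and estimates
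for the Erd\H{o}s--Selfridge function}, ANTS XIV, Open Book Series \textbf{4}
(2020), 371--385; addendum at arXiv:1907.08559.

\end{thebibliography}

\end{document}
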